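\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eproof}{\hfill$\Box$\par\vskip 10pt}

\title{Backward uniqueness and H\"older stability for Navier--Stokes flows with moving elastic or capillary boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove backward uniqueness for the incompressible Navier--Stokes equations coupled to quasilinear elastodynamics across a moving interface, in two and three dimensions. Earlier results for this problem concern linear models with a fixed interface. We also treat a free surface with surface tension, under forces that are only measurable in time. In both cases the final state determines the earlier states with a H\"older rate, and the initial state with a logarithmic rate. The proof combines a change of unknown that eliminates the pressure with a Carleman estimate whose right hand side lies in the dual of the energy space.
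\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded smooth domain and let $S\Subset\Omega$ be a smooth open set, possibly empty. An elastic solid has reference configuration $S$, and a viscous incompressible fluid has reference configuration $F=\Omega\setminus\overline S$. Put $\Gamma=\partial S$ and let $n$ be the outer normal of $F$. The components of $\partial\Omega$ are divided into a rigid wall $\Sigma_0$ and a free surface $\Sigma$, either of which may be empty. We consider motions $\eta(t,x)$, continuous across $\Gamma$, which satisfy
\begin{equation}\label{1.1}
\begin{cases}
\ddot\eta=\dv P_F+f(t,\eta),\quad \det\nabla\eta=1&\text{in }F,\\
\rho\ddot\eta=\dv P_S+\rho f(t,\eta)&\text{in }S,\\
P_Fn=P_Sn&\text{on }\Gamma,\\
\eta=x&\text{on }\Sigma_0,\\
P_Fn=-\sigma\mathcal H\,An&\text{on }\Sigma.
\end{cases}
\end{equation}
A dot denotes $\partial_t$, and
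\[
A=\cof\nabla\eta,\qquad P_F=\nu(\nabla\dot\eta\,A^T+A\nabla\dot\eta^T)A-qA,\qquad P_S=DW(\nabla\eta).
\]
Here $q$ is the pressure, $\nu,\rho>0$ and $\sigma\ge0$ are constants, and $W\in C^3(\R^{d\times d})$ is the stored energy. The function $\mathcal H$ is the sum of the principal curvatures of $\eta(t,\Sigma)$, positive for a ball. The force $f$ is bounded, measurable in $t$, and uniformly Lipschitz in the space variable. The first line of \eqref{1.1} is the Navier--Stokes system in Lagrangian coordinates. For local existence in fluid--elastic problems of this type see \cite{CS1}, \cite{CS2}, \cite{RV}. Our question is whether the state at time $T$ determines the past.

For parabolic equations, including the Navier--Stokes equations in a fixed domain, backward uniqueness goes back to \cite{LM}, \cite{AN}, \cite{BT}. For fluid--structure systems it was proved by Avalos and Triggiani \cite{AT1}, \cite{AT2}, the second paper treating the Stokes--Lam\'e system, and by Avalos and Clark \cite{AC}. These results are qualitative and concern linear autonomous models with a fixed interface. They rest on the semigroup criterion of Lasiecka, Renardy and Triggiani \cite{LRT}, which does not apply when the interface moves. Koch and Lasiecka \cite{KL} allow time-dependent coefficients in linear thermoelasticity, where the coupling is in the interior. For two-phase capillary flows, Pr\"uss and Simonett \cite{PS} proved analyticity of solutions, which gives backward uniqueness in their setting. Analyticity in time is not available for an elastic solid or a rough force. To our knowledge, backward uniqueness has remained open for the nonlinear fluid--elastic problem, even with a linearly elastic solid and $f=0$.

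There are three difficulties. First, the difference of two solutions is not divergence free, and the difference of the pressures does not drop out of the weak formulation. The Piola transform is the usual tool on moving domains \cite{IW}. We use a version built from the average of the cofactor matrix between the two solutions, which removes both problems exactly. Second, the solid acts on the fluid through a boundary force. We therefore need a Carleman estimate with right hand side in the dual of $H^1$, for operators with time-dependent coefficients. Third, this force is a critical perturbation: when the estimates for the fluid and the solid are combined, the powers of the large parameter cancel. The argument closes only through the convexity of the weight. Surface tension adds a second family of decaying modes. We separate it from the first by a further change of unknown and apply the same Carleman estimate twice.

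The weight is a standard one for backward parabolic problems \cite{Y}. The scheme of combining two Carleman estimates with a common convexified weight, for a system that does not decouple, appears in \cite{LW} for the stationary Stokes system.

We consider solutions on $[0,T]$ such that, for some $M\ge1$,
\begin{equation}\label{1.2}
\sum_{j=0}^2\|\partial_t^j\eta\|_{L^\infty(0,T;H^{4-j}(F\cup S))}+\|q\|_{L^\infty(0,T;H^2(F))}\le M,
\end{equation}
and such that the Legendre--Hadamard condition holds in $[0,T]\times S$:
\begin{equation}\label{1.3}
D^2W(\nabla\eta)[\omega\otimes\omega',\omega\otimes\omega']\ge M^{-1}|\omega|^2|\omega'|^2\qquad(\omega,\omega'\in\R^d).
\end{equation}
Given two solutions, we put $\xi=\eta_1-\eta_2$ and
\[
D(t)=\|\xi(t)\|_{L^2(\Omega)}+\|\dot\xi(t)\|_{L^2(\Omega)}.
\]
By the \emph{data} we mean the geometry, $\nu,\rho,\sigma,W,M$, and the Lipschitz constant of $f$.

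\begin{theorem}\label{thm1}
Let $\sigma=0$, and let $(\eta_1,q_1)$, $(\eta_2,q_2)$ be solutions of \eqref{1.1} satisfying \eqref{1.2} and \eqref{1.3}. For every $t_*\in(0,T)$ there are $C>0$ and $\theta\in(0,1)$, depending only on the data, $T$ and $t_*$, such that
\begin{equation}\label{1.4}
D(t)\le C\,D(T)^\theta\qquad\text{for }t_*\le t\le T.
\end{equation}
If $D(T)\le1/2$, then also
\begin{equation}\label{1.5}
D(0)\le C\,|\log D(T)|^{-1/2}.
\end{equation}
In particular, $D(T)=0$ implies $\eta_1=\eta_2$ on $[0,T]$.
\end{theorem}

\begin{remark}
The case $\Sigma=\emptyset$ is that of elastic bodies immersed in a closed container. There is no smallness assumption, no damping in the solid, and no condition on its shape. The class \eqref{1.2} is modelled on the one used in \cite{CS2}.
\end{remark}

\begin{theorem}\label{thm2}
Let $S=\emptyset$ and $\sigma>0$. The conclusions of Theorem~\ref{thm1} hold for solutions of \eqref{1.1} satisfying \eqref{1.2} and
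\begin{equation}\label{1.6}
\|\eta_i\|_{L^\infty(0,T;H^5(F))}\le M,\qquad i=1,2.
\end{equation}
\end{theorem}

The uniqueness statement does not depend on how the fluid particles are labelled.

\begin{cor}\label{cor}
In the setting of either theorem, let $\eta_1(T)$ and $\eta_2(T)$ be injective on $\overline F$. Suppose that at time $T$ the two solutions have the same deformation and velocity in the solid, the same fluid region, and the same Eulerian fluid velocity. Then they coincide on $[0,T]$, up to a time-independent relabelling of the fluid particles.
\end{cor}

For example, a solution that is not an equilibrium cannot reach an equilibrium in finite time.

\begin{remark}
We make no claim for weak solutions, for contact lines, or for an elastic body and a capillary surface present at the same time.
\end{remark}

Section~2 contains the Carleman estimates. In Section~3 we derive the equation for the difference of two solutions and the elliptic estimates that go with it. The theorems and the corollary are proved in Section~4.

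\section{Carleman estimates}

Let $K\ge1$ and $\tau\ge eK$, and let $I=[t_0,t_1]$ have length at most $1/K$. Put
\[
\varphi(t)=\tau K^{-1}e^{K(t-t_1)},\qquad \lambda=\dot\varphi,\qquad d\mu=e^{2\varphi}\,dt.
\]
On $I$ we have
\[
K\le\tau/e\le\lambda\le\tau,\qquad \dot\lambda=K\lambda.
\]
Integrals against $d\mu$ are over $I$. For a function $h\ge0$ we write
\[
[h]=e^{2\varphi(t_0)}h(t_0)+e^{2\varphi(t_1)}h(t_1).
\]
Constants implied by $\lesssim$ and $O(\cdot)$ depend only on the data. They never depend on $K$, $\tau$ or $I$. We write $\|\cdot\|_s$ for the norm of $H^s(F)$ and $|\cdot|_s$ for the norm of $H^s(\Gamma)$.

If $y$ is a Lipschitz function with values in a Hilbert space, then
$\frac{d}{dt}(e^{2\varphi}\|y\|^2)\ge e^{2\varphi}(\lambda\|y\|^2-\lambda^{-1}\|\dot y\|^2)$. Hence
\begin{equation}\label{2.1}
\int\|y\|^2d\mu\lesssim\tau^{-2}\int\|\dot y\|^2d\mu+[\|y\|^2].
\end{equation}

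The first lemma is a version in negative norms of the estimates in \cite{LM}, \cite{AN}. If $\mathcal A$ is the elliptic operator, the multiplier in its proof is $(\mathcal A-\lambda)(\mathcal A+\lambda)^{-1}$.

\begin{lemma}\label{lem2.1}
Let $X_1\subset X_0$ be separable real Hilbert spaces with continuous inclusion. Let $m=m_t$ and $a=a_t$ be equivalent scalar products on $X_0$ and $X_1$ respectively, Lipschitz in $t\in I$, with
\[
|\dot m(\psi,\psi)|\le Lm(\psi,\psi),\qquad|\dot a(\psi,\psi)|\le La(\psi,\psi).
\]
Put $b=a+\lambda m$. Let $u:I\to X_1$ be Lipschitz, and suppose that for almost every $t$
\[
|m(\dot u,\psi)+a(u,\psi)|\le R(t)\,b(\psi,\psi)^{1/2}\qquad\text{for all }\psi\in X_1.
\]
If $K\ge384L$, then
\[
K\int\big(m(u,u)+\lambda^{-1}a(u,u)\big)d\mu\le48\int R^2d\mu+48\,[m(u,u)].
\]
\end{lemma}

\pf Let $w=e^\varphi u$. Define $r\in X_1$ by $b(r,\cdot)=\lambda m(w,\cdot)$, and set $p=w-2r$. Then $b(p,\cdot)=a(w,\cdot)-\lambda m(w,\cdot)$. The hypothesis with $\psi=p$ therefore reads
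\begin{equation}\label{2.2}
m(\dot w,p)+b(p,p)\le e^\varphi R\,b(p,p)^{1/2}.
\end{equation}
The definition of $r$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{2.3}
m(r,r)+\lambda^{-1}a(r,r)=m(w,r)\le m(w,w).
\end{equation}
Thus $Q=\frac12m(w,w)-m(w,r)$ satisfies $|Q|\le\frac12m(w,w)$. Moreover,
\[
m(w,r)=\max_{\psi\in X_1}\big\{2m(w,\psi)-m(\psi,\psi)-\lambda^{-1}a(\psi,\psi)\big\},
\]
with the maximum at $\psi=r$. This Lipschitz function of $t$ can be differentiated almost everywhere with the maximizer held fixed. Since $\dot\lambda=K\lambda$, we obtain
\[
\dot Q=m(\dot w,p)-\frac K\lambda a(r,r)+\Big(\tfrac12\dot m(w,w)-2\dot m(w,r)+\dot m(r,r)+\lambda^{-1}\dot a(r,r)\Big).
\]
By \eqref{2.3}, the last bracket is at most $4Lm(w,w)$ in absolute value. Inserting this in \eqref{2.2} gives
\begin{equation}\label{2.4}
\dot Q+\frac12\Big(b(p,p)+\frac K\lambda a(r,r)\Big)\le\frac12e^{2\varphi}R^2+\frac{4L}\lambda b(w,w).
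\end{equation}

Substitute $w=p+2r$ in the equality in \eqref{2.3}. This gives $\lambda m(r,r)=a(r,r)-\lambda m(p,r)$, and so $\lambda m(r,r)\le2a(r,r)+b(p,p)$. Consequently
\[
b(w,w)\le2b(p,p)+8b(r,r)\le10\,b(p,p)+24\,a(r,r).
\]
As $K\le\lambda$, the second term in \eqref{2.4} is at least $\frac K{48\lambda}b(w,w)$. Since $4L\le K/96$, we arrive at
\[
\dot Q+\frac K{96\lambda}b(w,w)\le\frac12e^{2\varphi}R^2.
\]
Integration over $I$ proves the lemma.\eproof

For the solid we need a weighted form of the hidden regularity estimate of Lasiecka, Lions and Triggiani \cite{LLT}. On $\Gamma$, the symbol $\nabla\xi$ will always mean the full gradient taken from the side of $S$. Put
\[
N^2=\|\dot\xi\|_{L^2(S)}^2+\|\xi\|_{H^1(S)}^2.
\]

\begin{lemma}\label{lem2.2}
Let $c(t,x)$ be a symmetric linear map on $d\times d$ matrices with $\|c\|_{W^{1,\infty}(I\times S)}\lesssim1$, which satisfies the Legendre--Hadamard condition with constant $(2M)^{-1}$. Let $\xi\in W^{2,\infty}(I\times S)$ satisfy $|\rho\ddot\xi-\dv(c\nabla\xi)|\lesssim|\xi|$. Then, for $\tau$ large,
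\[
\int\big(\tau N^2+|\nabla\xi|_0^2\big)d\mu\lesssim\int\big(|\dot\xi|_0^2+|\xi|_1^2+\tau|\xi|_{1/2}^2\big)d\mu+\tau[N^2].
\]
\end{lemma}

\pf The energy $\mathcal E=\frac12\int_S(\rho|\dot\xi|^2+c\nabla\xi:\nabla\xi)$ satisfies $|\mathcal E|\lesssim N^2$ and
\[
|\dot{\mathcal E}|\lesssim|\nabla\xi|_0|\dot\xi|_0+N^2.
\]
Subtract from $\xi$ an $H^1$ extension of its boundary values and apply G\aa rding's inequality on $H^1_0(S)$. This gives
\[
N^2\le C\mathcal E+C'\big(\|\xi\|_{L^2(S)}^2+|\xi|_{1/2}^2\big).
\]
We multiply by $\lambda e^{2\varphi}$ and integrate, using $2\lambda e^{2\varphi}\mathcal E=\frac d{dt}(e^{2\varphi}\mathcal E)-e^{2\varphi}\dot{\mathcal E}$. The term $\|\xi\|_{L^2(S)}^2$ is absorbed by means of \eqref{2.1}. For large $\tau$ we find
\begin{equation}\label{2.5}
\tau\int N^2d\mu\lesssim\int\big(|\nabla\xi|_0|\dot\xi|_0+\tau|\xi|_{1/2}^2\big)d\mu+\tau[N^2].
\end{equation}

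Let $X$ be a smooth vector field equal on $\Gamma$ to the outer normal of $S$. Put $J=\int_S\rho\dot\xi\cdot(X\cdot\nabla)\xi$, so that $|J|\lesssim N^2$. On $\Gamma$ write $\nabla\xi=Z+\nabla_\Gamma\xi$ with $Z=\partial_n\xi\otimes n$. Integration by parts and the symmetry of $c$ give Rellich's identity
\[
\dot J=\frac12\int_\Gamma\big(\rho|\dot\xi|^2+cZ:Z-c\nabla_\Gamma\xi:\nabla_\Gamma\xi\big)+O(N^2).
\]
Since $Z$ has rank at most one, $cZ:Z\ge(2M)^{-1}|Z|^2$. Hence
\[
\int|\nabla\xi|_0^2\,d\mu\lesssim\int\big(\tau N^2+|\xi|_1^2\big)d\mu+[N^2].
\]
Together with \eqref{2.5} and Young's inequality, this proves the lemma.\eproof

\section{Elliptic estimates}

We return to two solutions as in Theorem~\ref{thm1} or Theorem~\ref{thm2}. Put
\[
A_i=\cof\nabla\eta_i,\quad \bar A=\int_0^1\cof(\nabla\eta_2+s\nabla\xi)\,ds,\quad c=\int_0^1D^2W(\nabla\eta_2+s\nabla\xi)\,ds.
\]
In this section we assume that
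\begin{equation}\label{3.1}
\|\nabla\xi\|_{L^\infty(I\times(F\cup S))}\le\varepsilon_0.
\end{equation}
The number $\varepsilon_0$ depends only on the data. It is so small that $\det\bar A\ge1/2$ and $\det(\nabla\eta_2+s\nabla\xi)\ge1/2$ in $F$ for $0\le s\le1$, and that $c$ satisfies the Legendre--Hadamard condition with constant $(2M)^{-1}$. Since $P_S^1-P_S^2=c\nabla\xi$, Lemma~\ref{lem2.2} then applies to $\xi$ in $S$.

In $F$ we introduce
\[
E=\bar A^{-T},\qquad y=\bar A^T\xi,\qquad u=\dot y,\qquad\text{so that}\quad\xi=Ey.
\]
By \eqref{1.2}, the functions $\partial_t^j\bar A$, $\partial_t^jE$ and $\partial_t^jy$ are bounded in $H^{3-j}(F)$ for $j=0,1,2$. We shall use that $H^2\subset L^\infty$, $H^1\subset L^6$ and $H^{1/2}\subset L^3$, and that multiplication by an $H^2$ function is bounded on $H^s$ for $0\le s\le2$.

The rows of a cofactor matrix of a gradient are divergence free. Hence
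\begin{equation}\label{3.2}
\bar A:\nabla\Psi=\dv(\bar A^T\Psi)\qquad\text{for every }\Psi\in H^1(F).
\end{equation}
In particular, $\dv y=\bar A:\nabla\xi=\det\nabla\eta_1-\det\nabla\eta_2=0$. Thus $y$ and $u$ are Lipschitz functions with values in the fixed space
\[
V=\{\psi\in H^1(F;\R^d):\ \dv\psi=0,\ \psi=0\text{ on }\Sigma_0\}.
\]

Let $\mathsf S(X)=\nu(XA_1^T+A_1X^T)A_1$, and define the symmetric forms
\[
m(v,\psi)=\int_FEv\cdot E\psi,\qquad a(v,\psi)=\int_F\mathsf S(\nabla(Ev)):\nabla(E\psi)+m(v,\psi).
\]
We have $\mathsf S(X):X=\frac\nu2|XA_1^T+A_1X^T|^2$. The matrix $A_1$ is Lipschitz and has determinant one. Korn's inequality, applied after freezing $A_1$ by a partition of unity, therefore shows that $a(\psi,\psi)$ is comparable to $\|\psi\|_1^2$ on all of $H^1(F)$. Clearly $m(\psi,\psi)$ is comparable to $\|\psi\|_0^2$. Both forms satisfy the hypotheses of Lemma~\ref{lem2.1}, with $X_0=L^2(F)$, $X_1=V$ and $L\lesssim1$.

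We denote by $\langle h,G,g\rangle$ the functional
\[
\psi\longmapsto\int_F(h\cdot\psi+G:\nabla\psi)+\int_\Gamma g\cdot\psi\qquad(\psi\in V).
\]

\begin{lemma}\label{lem3.1}
For almost every $t\in I$ and all $\psi\in V$,
\begin{equation}\label{3.3}
m(\dot u,\psi)+a(u,\psi)=\langle h,G,g\rangle(\psi)-\sigma\int_\Sigma(\mathcal H_1A_1-\mathcal H_2A_2)n\cdot E\psi,
\end{equation}
where, for $0\le s\le1$,
\begin{equation}\label{3.4}
\|h\|_0\lesssim\|u\|_0+\|y\|_1,\qquad\|G\|_s\lesssim\|y\|_{1+s},\qquad|g|_0\lesssim|\nabla\xi|_0.
\end{equation}
Moreover, for $v\in H^2(F)$ we have $\dot a(v,\cdot)=\langle h',G',0\rangle$ with
\begin{equation}\label{3.5}
\|h'\|_0\lesssim\|v\|_{3/2},\qquad\|G'\|_s\lesssim\|v\|_{1+s}\quad(0\le s\le1).
\end{equation}
\end{lemma}

\pf We have
\[
q_1A_1-q_2A_2=(q_1-q_2)\bar A+q_1(A_1-\bar A)-q_2(A_2-\bar A).
\]
Each $A_i-\bar A$ is linear in $\nabla\xi$, with coefficients that are polynomials in $\nabla\eta_1,\nabla\eta_2$. Treating the viscous stress in the same way, we obtain
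\[
P_F^1-P_F^2=\mathsf S(\nabla\dot\xi)-(q_1-q_2)\bar A+\mathsf M\nabla\xi,
\]
where the tensor $\mathsf M$ is bounded in $H^2(F)$.

Subtract the two fluid equations and test with $\Psi=E\psi$. By \eqref{3.2}, $\bar A:\nabla\Psi=\dv\psi=0$, so the term with $q_1-q_2$ disappears. Now insert $\dot\xi=Eu+\dot Ey$ and $\ddot\xi=E\dot u+2\dot Eu+\ddot Ey$. The result is \eqref{3.3}, with $\langle h,G,g\rangle(\psi)$ equal to
\begin{align*}
&\int_F\big(Eu-2\dot Eu-\ddot Ey+f(t,\eta_1)-f(t,\eta_2)\big)\cdot E\psi\\
&\qquad-\int_F\big(\mathsf S(\nabla(\dot Ey))+\mathsf M\nabla(Ey)\big):\nabla(E\psi)+\int_\Gamma(c\nabla\xi)n\cdot E\psi.
\end{align*}
Since $\nabla E$ is bounded and $\ddot E$ is bounded in $L^6$, \eqref{3.4} follows.

Finally,
\[
\dot a(v,\psi)=\int_F\big(G_1:\nabla(E\psi)+G_2:\nabla(\dot E\psi)\big)+\dot m(v,\psi),
\]
where $G_1=\dot{\mathsf S}(\nabla(Ev))+\mathsf S(\nabla(\dot Ev))$ and $G_2=\mathsf S(\nabla(Ev))$. Both satisfy $\|G_i\|_s\lesssim\|v\|_{1+s}$. The product of $G_2\in L^3$ and $\nabla\dot E\in L^6$ lies in $L^2$, which gives \eqref{3.5}.\eproof

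We use the standard regularity theorem for systems of Stokes type (see \cite{ADN}, \cite{SS}, \cite{GM}) in the following form. Let $j\in\{0,1\}$, and let $\mathsf A\in C^{j+1}(\overline F)$ be a coefficient tensor whose form $\int_F\mathsf A\nabla\psi:\nabla\psi$ satisfies G\aa rding's inequality on $H^1(F)$. If $v\in V$ and $\int_F\mathsf A\nabla v:\nabla\psi=\langle h,G,g\rangle(\psi)$ for all $\psi\in V$, then
\[
\|v\|_{j+2}\le C\big(\|h\|_j+\|G\|_{j+1}+|g|_{j+1/2}+\|v\|_1\big).
\]
The constant depends only on $F$, $\|\mathsf A\|_{C^{j+1}}$ and the G\aa rding constants. Here G\aa rding's inequality supplies both the ellipticity and the complementing condition.

\begin{lemma}\label{lem3.2}
Let $v\in V$ solve $a(v,\cdot)=\langle h,G,g\rangle$. Then
\begin{align}
\|v\|_2&\lesssim\|h\|_0+\|G\|_1+|g|_{1/2},\label{3.6}\\
\|v\|_{3/2}+|v|_1&\lesssim\|h\|_0+\|G\|_{1/2}+|g|_0.\label{3.7}
\end{align}
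If \eqref{1.6} holds, $G=0$ and $g=0$, then also $\|v\|_3\lesssim\|h\|_1$.
\end{lemma}

\pf Coercivity gives $\|v\|_1\lesssim\|h\|_0+\|G\|_0+|g|_{-1/2}$. The leading coefficients of $a$ are bounded in $H^3\subset C^1$, and the others in $H^2$. Moving the lower order terms to the right hand side, we get \eqref{3.6} from the case $j=0$ above. Under \eqref{1.6} the leading coefficients are bounded in $C^2$, and the case $j=1$ gives the last assertion.

The linear map $(h,G,g)\mapsto(v,v|_\Gamma)$ is thus bounded from $L^2\times L^2\times H^{-1/2}$ to $H^1\times H^{1/2}$, and from $L^2\times H^1\times H^{1/2}$ to $H^2\times H^{3/2}$. Interpolation gives \eqref{3.7}.\eproof

All terms at the endpoints of $I$ will be bounded in terms of
\[
B(t)=\|\xi(t)\|_{H^3(F\cup S)}+\|\dot\xi(t)\|_{H^2(F\cup S)}.
\]
Indeed, $\|y\|_2+\|u\|_1+N\lesssim B$. The next lemma controls the tangential derivatives required by Lemma~\ref{lem2.2}.

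\begin{lemma}\label{lem3.3}
If $\sigma=0$ and $\tau$ is large, then
\[
\int\big(\|y\|_{3/2}^2+|y|_1^2\big)d\mu\lesssim\int\big(\|u\|_0^2+\tau^{-2}|\nabla\xi|_0^2\big)d\mu+[B^2].
\]
\end{lemma}

\pf Let $\mathcal Y\subset V'$ consist of the functionals $\langle h,G,g\rangle$ with $(h,G,g)\in L^2(F)\times H^{1/2}(F)\times L^2(\Gamma)$. With the quotient norm it is a Hilbert space. Put $\Phi=m(u,\cdot)+a(y,\cdot)$. Then $\|\Phi\|_{\mathcal Y}\lesssim B$, and \eqref{3.7} gives
\[
\|y\|_{3/2}+|y|_1\lesssim\|\Phi\|_{\mathcal Y}+\|u\|_0.
\]
By Lemma~\ref{lem3.1}, $\dot\Phi=\dot m(u,\cdot)+\dot a(y,\cdot)+\langle h,G,g\rangle$, and
\[
\|\dot\Phi\|_{\mathcal Y}\lesssim\|u\|_0+\|y\|_{3/2}+|\nabla\xi|_0.
\]
Apply \eqref{2.1} to $\Phi$ and absorb the term $\tau^{-2}\int\|y\|_{3/2}^2\,d\mu$.\eproof

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

Both theorems follow from one weighted inequality.

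\begin{prop}\label{prop}
In the setting of either theorem there are $K$ and $\tau_0$, depending only on the data, with the following property. If $I\subset[0,T]$ has length at most $1/K$ and \eqref{3.1} holds, then
\begin{equation}\label{4.1}
\int D^2d\mu\lesssim\tau[B^2]\qquad\text{for all }\tau\ge\tau_0.
\end{equation}
\end{prop}

\noindent{\bf Proof in the setting of Theorem \ref{thm1}.} Put $\mathcal B=\tau[B^2]$ and
\[
\mathcal U=\int\big(\|u\|_0^2+\tau^{-1}\|u\|_1^2\big)d\mu,\qquad\mathcal G=\int|\nabla\xi|_0^2\,d\mu.
\]
By \eqref{2.1},
\begin{equation}\label{4.2}
\tau\int\|y\|_1^2\,d\mu\lesssim\mathcal U+\mathcal B.
\end{equation}
We shall use twice the trace inequality
\begin{equation}\label{4.3}
|\psi|_0^2\lesssim\|\psi\|_0\|\psi\|_1\le\tau^{-1/2}\big(\|\psi\|_1^2+\tau\|\psi\|_0^2\big).
\end{equation}
By \eqref{3.3}, \eqref{3.4} and \eqref{4.3}, Lemma~\ref{lem2.1} applies to $u$ with
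\[
R\lesssim\|u\|_0+\|y\|_1+\tau^{-1/4}|\nabla\xi|_0.
\]
With \eqref{4.2} this gives
\begin{equation}\label{4.4}
K\,\mathcal U\lesssim\mathcal U+\tau^{-1/2}\mathcal G+\mathcal B.
\end{equation}

Since $\xi$ is continuous across $\Gamma$, its boundary values in the solid are $\xi=Ey$ and $\dot\xi=Eu+\dot Ey$. Hence
\[
|\dot\xi|_0\lesssim|u|_0+\|y\|_1,\qquad|\xi|_1\lesssim|y|_1,\qquad|\xi|_{1/2}\lesssim\|y\|_1.
\]
By \eqref{4.3}, $\int|u|_0^2\,d\mu\lesssim\tau^{1/2}\mathcal U$. Lemma~\ref{lem2.2}, Lemma~\ref{lem3.3} and \eqref{4.2} now yield
\begin{equation}\label{4.5}
\tau\int N^2d\mu+\mathcal G\lesssim\tau^{1/2}\mathcal U+\tau^{-2}\mathcal G+\mathcal B.
\end{equation}
For large $\tau$ it follows that $\mathcal G\lesssim\tau^{1/2}\mathcal U+\mathcal B$, and \eqref{4.4} becomes $K\mathcal U\lesssim\mathcal U+\mathcal B$. The implied constant does not depend on $K$. We fix $K$ large and obtain $\mathcal U\lesssim\mathcal B$. Since $D^2\lesssim\|u\|_0^2+\|y\|_1^2+N^2$, inequality \eqref{4.1} follows from \eqref{4.2} and \eqref{4.5}.\eproof

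\noindent{\bf Proof in the setting of Theorem \ref{thm2}.} Now $\Gamma=\emptyset$, and the $\eta_i$ are bounded in $C^3(\overline F)$. We write $\psi_n=\psi\cdot n$ on $\Sigma$.

\medskip
\emph{Step 1: the capillary term.} Let $\gamma_i$ be the metric induced on $\Sigma$ by $\eta_i$. In local coordinates,
\[
\mathcal H_i=-\gamma_i^{jk}\,\partial_j\partial_k\eta_i\cdot\frac{A_in}{|A_in|},
\]
and $A_in$ depends only on tangential derivatives of $\eta_i$. Put $\kappa^{jk}=\gamma_1^{jk}/|A_1n|$. This tensor is uniformly positive and bounded in $C^2(\Sigma)$, and $\dot\kappa$ is bounded in $H^{3/2}(\Sigma)\subset L^\infty(\Sigma)$.

Write $\equiv$ for equality up to terms $\mathsf b\nabla_\Sigma\xi+\mathsf b'\xi$, where $\mathsf b$ is bounded in $C^1$ and $\mathsf b'$ is bounded. Such terms are $O(\|y\|_1)$ in $H^{-1/2}(\Sigma)$. We have $A_in\equiv\bar An$ and $y_n=\xi\cdot\bar An$. Therefore
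\[
(\mathcal H_1A_1-\mathcal H_2A_2)n\equiv(\mathcal H_1-\mathcal H_2)\bar An
\]
and
\[
\mathcal H_1-\mathcal H_2\equiv-\kappa^{jk}\partial_j\partial_k\xi\cdot A_1n\equiv-\kappa^{jk}\partial_j\partial_k\xi\cdot\bar An\equiv-\dv_\Sigma(\kappa\nabla_\Sigma y_n).
\]
In the middle step, $\partial_j\partial_k\xi\in C^1$ is counted as a coefficient of $\nabla_\Sigma\xi$. Define
\[
\beta(v,\psi)=\sigma\int_\Sigma\kappa\nabla_\Sigma v_n\cdot\nabla_\Sigma\psi_n,
\]
understood by duality when necessary. Since $\bar An\cdot E\psi=\psi_n$, Lemma~\ref{lem3.1} gives
\begin{equation}\label{4.6}
|m(\dot u,\psi)+a(u,\psi)+\beta(y,\psi)|\lesssim(\|u\|_0+\|y\|_1)\|\psi\|_1\qquad(\psi\in V).
\end{equation}
The normal trace of a divergence free field satisfies $\|v_n\|_{H^{-1/2}(\Sigma)}\lesssim\|v\|_0$. Hence, for $v\in V$,
\begin{equation}\label{4.7}
|\beta(v,\chi)|\lesssim\|v\|_0\|\chi\|_3,\qquad|\beta(v,\chi)|+|\dot\beta(v,\chi)|\lesssim\|v\|_1\|\chi\|_2.
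\end{equation}

\emph{Step 2: a change of unknown.} Define $v\in V$ by $a(v,\cdot)=\beta(y,\cdot)$, and set $z=u+v$. Since $y$ is Lipschitz with values in $H^2$, the function $v$ is Lipschitz with values in $V$. We claim that
\begin{equation}\label{4.8}
\|v\|_0\lesssim\|y\|_1,\qquad|m(\dot v,\psi)|\lesssim(\|u\|_0+\|y\|_1)\|\psi\|_1\quad(\psi\in V).
\end{equation}
Fix $t$ and $\psi\in V$. Let $\chi,\chi'\in V$ solve
\[
a(\chi,\cdot)=m(\psi,\cdot),\qquad a(\chi',\cdot)=\dot a(\chi,\cdot).
\]
By Lemma~\ref{lem3.2} and \eqref{3.5},
\[
\|\chi\|_2+\|\chi'\|_2\lesssim\|\psi\|_0,\qquad\|\chi\|_3\lesssim\|\psi\|_1.
\]
Thus $m(v,\psi)=\beta(y,\chi)=O(\|y\|_1\|\psi\|_0)$, and the choice $\psi=v$ proves the first claim. Differentiating the equation for $v$, we find
\begin{align*}
m(\dot v,\psi)=a(\dot v,\chi)&=\beta(u,\chi)+\dot\beta(y,\chi)-\dot a(v,\chi)\\
&=\beta(u,\chi)+\dot\beta(y,\chi)-\beta(y,\chi').
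\end{align*}
The second claim now follows from \eqref{4.7}.

\medskip
\emph{Step 3: two Carleman estimates.} By \eqref{4.8}, $\|u\|_0\lesssim\|z\|_0+\|y\|_1$. Together with \eqref{4.6} and \eqref{4.8}, this gives
\[
|m(\dot z,\psi)+a(z,\psi)|\lesssim(\|z\|_0+\|y\|_1)\|\psi\|_1.
\]
Lemma~\ref{lem2.1} therefore yields
\begin{equation}\label{4.9}
K\int\big(\|z\|_0^2+\tau^{-1}\|z\|_1^2\big)d\mu\lesssim\int\big(\|z\|_0^2+\|y\|_1^2\big)d\mu+[B^2].
\end{equation}
On the other hand, the identity $\dot y+v=z$ can be written as
\[
a(\dot y,\psi)+(a+\beta)(y,\psi)=a(z+y,\psi).
\]
We apply Lemma~\ref{lem2.1} again, now with $X_0=V$ and $X_1=\{\psi\in V:\psi_n\in H^1(\Sigma)\}$, and with the pair $(a,a+\beta)$ in place of $(m,a)$. The function $y$ is Lipschitz with values in $X_1$, and we may take $R\lesssim\tau^{-1/2}\|z+y\|_1$. Hence
\begin{equation}\label{4.10}
K\int\|y\|_1^2\,d\mu\lesssim\tau^{-1}\int\big(\|z\|_1^2+\|y\|_1^2\big)d\mu+[B^2].
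\end{equation}
Add \eqref{4.9} and \eqref{4.10} and fix $K$ large. The integrals on the right are absorbed. Since $D\lesssim\|z\|_0+\|y\|_1$, we obtain \eqref{4.1}.\eproof

\noindent{\bf Proof of Theorems \ref{thm1} and \ref{thm2}.} By \eqref{1.2}, the function $D$ is bounded and Lipschitz. By interpolation,
\[
\|\nabla\xi(t)\|_{L^\infty}\lesssim B(t)\lesssim D(t)^{1/4}\lesssim1.
\]
Choose $0<\delta\le\min(1/K,t_*)$ so small that $\delta\|\nabla\dot\xi\|_{L^\infty}\le\varepsilon_0/2$. From here on constants may also depend on $t_*$ and $T$.

Let $\delta\le t_1\le T$, $t_0=t_1-\delta$ and $I=[t_0,t_1]$. Suppose that $D(t_1)$ is small. Then \eqref{3.1} holds. We have $\varphi(t_1)-\varphi(t)\le\tau$ and $\varphi(t)-\varphi(t_0)\ge\tau(t-t_0)/e$ on $I$. Thus \eqref{4.1} gives, for $0<s\le\delta/2$,
\[
\int_{t_0+s}^{t_1}D^2\,dt\le C\tau\big(e^{2\tau}D(t_1)^{1/2}+e^{-2\tau s/e}\big).
\]
If $D(t_1)=0$, we let $\tau\to\infty$ and find that $D=0$ on $I$. Otherwise we take
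\[
\tau=\tfrac18\log\big(1/D(t_1)\big),
\]
which exceeds $\tau_0$ when $D(t_1)$ is small. Because $D$ is bounded and Lipschitz, the supremum of $D^3$ over $[t_0+s,t_1]$ is bounded by a constant times the integral above. Hence
\begin{equation}\label{4.11}
\sup_{[t_0+s,\,t_1]}D^3\le C\tau e^{-2\tau s/e}.
\end{equation}
With $s=\delta/2$ this becomes
\[
\sup_{[t_1-\delta/2,\,t_1]}D\le C\,D(t_1)^{\theta_0}
\]
for some $\theta_0\in(0,1)$. After enlarging $C$, this inequality also holds when $D(t_1)$ is not small. We apply it with $t_1=T,\ T-\delta/2,\dots$ for as long as $t_1\ge\delta$. This proves \eqref{1.4} on the whole of $[\delta,T]$.

To prove \eqref{1.5} we may assume that $D(T)$ is small. Then $D(\delta)\le CD(T)^\theta$ is small too. If $D(\delta)=0$, we have seen that $D(0)=0$. Otherwise use \eqref{4.11} with $t_1=\delta$ and $s=\tau^{-1/2}$. We get
\[
D(0)\le D(s)+Cs\le C\tau^{-1/2}\le C|\log D(T)|^{-1/2}.
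\]
This completes the proof of both theorems.\eproof

\noindent{\bf Proof of Corollary \ref{cor}.} Let $\Theta=\eta_2(T)^{-1}\circ\eta_1(T)$ on $\overline F$. This is a volume preserving diffeomorphism of $\overline F$ of class $H^4$, and of class $H^5$ under \eqref{1.6}. It is the identity on $\Gamma\cup\Sigma_0$, so it maps $\Sigma$ onto itself. Extend it by the identity to $S$. The system \eqref{1.1} is invariant under such a relabelling. Hence $(\eta_2\circ\Theta,q_2\circ\Theta)$ is a solution in the same class, possibly with a larger $M$. At time $T$ it has the same position and velocity as $\eta_1$. Theorem~\ref{thm1} or Theorem~\ref{thm2} gives $\eta_1=\eta_2\circ\Theta$ on $[0,T]$.\eproof

\end{document}
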